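# Massive Access and Neighbor Discovery Without Synchronization: The Shannon Limit in Near-Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract**—Inexpensive wireless devices share neither a clock nor a carrier. Consider $K$ such devices, each sending one of $N$ messages to a receiver that takes $L$ noisy samples. Every signal has an unknown gain, a random real delay anywhere in the frame, and a random real carrier offset in a range of $F\le L$ subcarriers. The receiver must decode the messages, measure the offsets to one subcarrier, and measure the delays to $1/R$ of a frame. We show that, at total signal-to-noise ratio $P$ and vanishing per-device error probability, the shortest codelength is
$$(1+o(1))\,\frac{K\ln(NFR/K)}{\ln(1+P)}.$$
A multi-scale form of sparse OFDMA comes within any fixed fraction of this limit. Its decoding cost is $L$ times a polynomial in $\ln L$ and $\ln N$. The case $N=1$ estimates an off-grid delay–Doppler channel with the optimal number of paths, about $L\ln(1+P)/\ln L$, in near-linear time. We also show that a receiver that wants only the messages must still pay $\ln F$ nats per device in energy.

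## I. Introduction

A device in the Internet of Things sleeps most of the time and wakes to send a short packet. Its clock and oscillator are then unrelated to those of the access point, and motion shifts its carrier further. The access point must learn who is transmitting, what is being said, and with which timing and frequency, for many devices at once.

Chen, Liu, Guo and Wornell [1] proposed sparse orthogonal frequency-division multiple access (OFDMA) for this task. A delay does not change the frequency of a tone, so a few fast Fourier transforms (FFTs) can separate unsynchronized devices. Their analysis assumes that a beacon limits the delays to $M$ samples, that the delays are integers, and that there is no carrier offset. Their codelength has an unspecified constant and grows like $(K+M)\log N$. Their delay estimation takes on the order of $KM^2+K^2M\log(KM)$ operations.

A carrier offset removes the invariance on which this approach rests. The obvious alternative is to search about $L^2$ delay–frequency cells for every signature. We show that this search is unnecessary. With none of the three synchronization assumptions, the Shannon limit can be approached at nearly the cost of one FFT.

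### A. Related Work

Limits for synchronous massive access are given in [2] and, under the per-device error criterion, in [3]. Low-complexity synchronous schemes include [4] and [5]. The latter studies when sparse regression codes approach the sum capacity. Asynchronous schemes appear in [1] and [6]–[8]. We know of no earlier polynomial-time scheme that provably attains the sum capacity with unknown gains, delays and carrier offsets.

With a single waveform, our problem is delay–Doppler channel estimation. For $K$ paths on a grid, the flag method [9] takes $O(KL\log L)$ operations and the cross method [10] takes $O(L\log L+K^2)$. Basis pursuit handles $K$ of order $L/\log L$ on a grid [11], and convex programming handles $K$ of order $L/\log^3L$ off the grid [12]. Both search a dictionary with at least $L^2$ elements, and neither identifies the constant. None of these methods runs in near-linear time when $K$ is near $L$.

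Our construction uses several known ideas.

- Rate splitting is due to Rimoldi and Urbanke [13].
- Geometric energy profiles are used in [14] and [15].
- Reading a parameter digit by digit from phase ramps is standard in sparse Fourier algorithms [16].
- Sets with distinct differences underlie optical orthogonal codes [17].

The energy cost of timing uncertainty for a single user was found in [18], which is the closest precedent for Theorem 3.

### B. Contributions

1. We determine the minimum codelength for joint decoding and synchronization, including the constant, and attain it in near-linear time. A delay cannot be encoded, since the channel chooses it. Our waveform nevertheless turns each digit of the delay into one layer of a capacity-achieving code.
2. We obtain a near-linear-time estimator for off-grid delay–Doppler channels with the optimal number of paths.
3. We prove, for all codes, that carrier uncertainty costs energy even if the offsets need not be reported.

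Our setting differs from [1] in two further ways. Each device uses about $K$ times less power, and a vanishing fraction of the devices may be missed. The results are asymptotic, and the degree of the polynomial in the complexity bound is large.

### C. Paper Organization and Notations

Section II states the model and the results. Sections III and IV describe the transmitter and the receiver. Sections V and VI contain the proofs. Section VII gives numerical examples, and Section VIII concludes.

Logarithms are natural, $[n]=\{0,\dots,n-1\}$, and $e(x)=\exp(\iota2\pi x)$. Delays are taken modulo 1, with distance $\|\cdot\|$. Frequencies and their distances are taken modulo $L$. The real-valued kernel $D_W(\Delta)=\frac1{2W+1}\sum_{|b|\le W}e(b\Delta)$ satisfies, for large $W$,
$$|D_W(\Delta)|\le\frac1{4W\|\Delta\|},\qquad |D_W(\Delta)|\le0.91\ \text{ if }\|\Delta\|\ge\frac1{8W}.\tag{1}$$

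## II. System Model and Main Results

Time is measured in frames and frequency in subcarrier spacings. A code consists of waveforms
$$s_u(t)=\sum_bX_u(b)e(bt),\qquad u\in[N].$$
Each $X_u$ is supported on at most $L$ consecutive integers, and $\sum_b|X_u(b)|^2\le P/K$. The message $u$ may be an identity, a payload, or both. Periodicity models a device that repeats its frame while the receiver listens, or one that sends a cyclic prefix.

The receiver observes
$$y_p=\sum_{k=1}^Kh_k\,e(\nu_kp/L)\,s_{u_k}(p/L-\tau_k)+z_p,\qquad p\in[L],\tag{2}$$
with independent noise $z_p\sim\mathcal{CN}(0,1)$. The variables $u_k$, $\tau_k$, $\nu_k$ and $\arg h_k$ are independent and uniform on $[N]$, $[0,1)$, $[0,F)$ and $[0,2\pi)$. The magnitudes $|h_k|$ are arbitrary unknown numbers in $[1,A]$.

The receiver outputs at most $K$ triples. Transmission $k$ is *recovered* if some triple satisfies
$$\hat u=u_k,\qquad|\hat\nu-\nu_k|\le\tfrac12,\qquad\|\hat\tau-\tau_k\|\le\tfrac1{2R}.$$
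Let $P_e$ be the expected fraction of transmissions that are not recovered. Define
$$B=\ln(NFR/K).$$

**Theorem 1.** *Fix $P>0$, $A\ge1$ and $0<\rho<\ln(1+P)$. Let $L,N,F,R$ be powers of two with $F,R\le L\le NF$. Suppose that $B\to\infty$, $\ln B=o(\ln L)$ and $KB/L\to\rho$. Then there are codes and decoders with $P_e\to0$, uniformly over the gain magnitudes. Decoding takes at most $B^cL\ln L$ arithmetic operations, where $c$ depends only on $P,A,\rho$.*

**Theorem 2.** *If all $|h_k|=1$ and $B>0$, then every code and decoder satisfy*
$$P_e\ge1-\frac{L\ln(1+P)+K\ln2}{KB}.$$

The threshold is therefore $KB=L\ln(1+P)$. Two special cases are worth recording.

- For $F=R=1$, the threshold is $K\ln(N/K)=L\ln(1+P)$. This is the limit for synchronous access with known gains, so unknown delays and gains cost nothing to first order.
- For $N=1$ and $F=R=L$, model (2) is a channel with $K$ paths, and $B\sim\ln L$. Any fixed fraction below $L\ln(1+P)/\ln L$ paths can be located, to half a sample and half a subcarrier, in $L(\ln L)^{O(1)}$ operations.

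When $F=L$, the proof of Theorem 1 does not use the randomness of the messages. It then covers arbitrary active sets, and devices that arrive over several paths.

The last theorem concerns a receiver that ignores the offsets. Let $E=LP/K$ be the energy available to one device.

**Theorem 3.** *Suppose that all $|h_k|=1$, $N/K\to\infty$, and $E\le(1-\epsilon)\ln(NF/K)$ for a fixed $\epsilon>0$. Then, for every code, the probability that $u_1$ belongs to a decoded list of $K$ messages tends to zero.*

Theorem 1 with $R=1$ needs $E/\ln(NF/K)$ only slightly above $(e^\rho-1)/\rho$, which tends to 1 as $\rho\to0$. Theorem 3 is therefore tight at low spectral efficiency. For $F=L$, the saving of $\ln K$ nats per device in unsourced access [3] is lost in that limit.

## III. Multi-Scale Sparse OFDMA Signaling

A frame has one pilot segment, several timing segments and several message segments. Each segment is a small set of tones. The pilot reveals the frequency, the gain and a coarse delay. The timing segments occupy wider and wider bands, and each reveals one more digit of the delay.

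From now on $B$ is large. Constants may depend on $P,A,\rho$, and $\tilde O$ hides powers of $\ln B$. A quantity is *negligible* if it is $O(B^{-d})$ for every $d$.

### A. Parameters

Fix $\Lambda\in(\rho,\ln(1+P))$ and $\eta\in(0,1/25]$ such that
$$(1-2\eta)^2e^{-8\eta}\Lambda/\rho\ge1+\eta.\tag{3}$$
Set
$$T=\Big\lceil\frac{\Lambda+2\ln A}\eta\Big\rceil+2,\qquad\delta=\frac1{\lceil B^{1/8}\rceil},\qquad\gamma=\frac1{\ln^3B}.$$
Let $q$ be the least power of two that is at least $B^{(8T+10)/\eta^2}$.

Define $W_i=W_0q^i$ for $0\le i\le J_1$, where $J_1\ge1$ and $W_0$ are determined by
$$W_{J_1}=\max(R/4,q^2),\qquad q\le W_0<q^2.$$
Put $\bar W=W_0/\delta$.

Write a message as $u=(u_0,v)$, with $u_0\in[L/F]$ and $v\in[V]$, where $V=NF/L$. Let $J=J_1+\lceil\ln V/\ln q\rceil$, and let $v_{J_1+1},\dots,v_J$ be the base-$q$ digits of $v$. Since $\ln(VR)=B-O(\ln B)$, we have $J\sim B/\ln q$.

### B. Tones

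The tones $\mathcal B_i$ of segment $i$ are drawn independently and uniformly from the integers in a window.

| Segment | Number of tones $n_i$ | Window |
|---|---|---|
| Pilot, $i=0$ | $\lceil\sqrt B\rceil$ | $[-\bar W,\bar W]$ |
| Timing, $1\le i\le J_1$ | $\lceil\ln^8B\rceil$ | $[-W_i,W_i]$ |
| Message, $J_1<i\le J$ | $\lceil\ln^8B\rceil$ | $[-\bar W,\bar W]$ |

Let $\mathcal B$ be the collection of all tones. Its size is $m=O(B\ln^7B)$. For each message segment $i$, draw $q$ patterns $c_{i,v}(b)$ of independent uniform signs. In the other segments all signs are $+1$. One draw serves all devices.

Call the draw *separated* if
$$|(b_1-b_2)-(b_3-b_4)|>2B\tag{4}$$
whenever the expression is not identically zero in the drawn tones. Each such condition fails with probability $O(B/q)$. The draw is therefore separated with probability $1-O(m^4B/q)=1-o(1)$.

### C. Energies

The pilot has energy $E_0=n_0$. For $1\le i\le J$, let
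$$E_i=E_*e^{\Lambda(J-i)/J},\qquad E_*=\frac{L\Lambda}{KJ}\sim\frac\Lambda\rho\ln q.$$
The tone amplitudes $a_i=\sqrt{E_i/n_i}$ lie in $[\ln^{-4}B,1]$. The waveform is
$$s_u(t)=\frac{e(u_0Ft)}{\sqrt L}\sum_{i=0}^Ja_i\sum_{b\in\mathcal B_i}c_{i,v_i}(b)\,e(bt).$$
Its energy is at most $n_0+(L/K)(e^\Lambda-1)\le LP/K$. Since $|b|\le L/4$, it also meets the bandwidth constraint.

Define the *position* $f_k=u_{k,0}F+\nu_k$, which is uniform on $[0,L)$. Absorb the factor $e(-u_{k,0}F\tau_k)$ into $h_k$, whose phase stays uniform and independent. Then
$$y_p=\frac1{\sqrt L}\sum_kh_k\sum_{b\in\mathcal B}x_k(b)\,e\big((f_k+b)p/L\big)+z_p,$$
where
$$x_k(b)=a_i\,c_{i,v_{k,i}}(b)\,e(-b\tau_k),\qquad b\in\mathcal B_i.\tag{5}$$

## IV. Device Identification and Message Decoding

### A. Windowed Spectrum

Fix a smooth function $\psi\ge0$, compactly supported in $(0,1)$, with $\int\psi=1$ and $\int\psi^2<e^\eta$. Let $\psi_p$ be $\psi(p/L)$, rescaled to have average 1. The receiver computes
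$$Y(f)=\frac1{\sqrt L}\sum_p\psi_py_pe(-fp/L)=\sum_kh_k\sum_bx_k(b)\,g(f-f_k-b)+Z(f),$$
where $g(x)=L^{-1}\sum_p\psi_pe(-xp/L)$. Appendix A shows that, for every $d$ and some $c_0>0$,
$$g(0)=1,\qquad\int_0^L|g|^2\le e^\eta,\qquad|g(x)|+|g'(x)|=O\big((1+|x|)^{-d}\big),\qquad|g(x)|\le1-c_0\min(1,x^2).\tag{6}$$
Let $\bar g(x)=g(x)\mathbf 1\{|x|\le B\}$. A *grid frequency* is a multiple of $\delta$.

A *probe* consists of a frequency $f$, a segment $i$, and a unit-modulus pattern $c$ on $\mathcal B_i$. Its value on a spectrum $Y$ is
$$\langle Y;f,i,c\rangle=\frac1{n_i}\sum_{b\in\mathcal B_i}\overline{c(b)}\,Y(f+b).$$

### B. Detection

**Algorithm 1.**

1. For every grid frequency $f$ and every multiple $\tau$ of $\delta/\bar W$, compute $\Psi(f,\tau)=\langle Y;f,0,e(-b\tau)\rangle$.
2. Call $(f,\tau)$ a *seed* if $|\Psi(f,\tau)|\ge1/2$ and it maximizes $|\Psi|$ among the points within $2B$ in frequency and $2/W_0$ in delay. Break ties by a fixed order.
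3. If more than $\ln^2B$ seed frequencies round to the same integer, discard those seeds.
4. For each seed, set $\hat f=f$, $\hat\tau=\tau$, $\hat h=\Psi(f,\tau)$, and $\hat\ell_i=\ln(|\hat h|^2E_i/E_*)$.

### C. Successive Cancellation

Segments are decoded in decreasing order of received energy, in $T$ stages. Let $\theta_t=(T-1-t)\eta$. Let $\chi_t(\ell)$ equal 0 for $\ell\le\theta_t+2\eta$, equal 1 for $\ell\ge\theta_t+3\eta$, and be linear in between. This gradual weight ensures that a small gain error changes the cancellation only slightly.

**Algorithm 2.** For $t=1,\dots,T$, do the following.

1. Form the residual
$$\hat Y_t(f)=Y(f)-\sum_{\text{seeds}}\hat h\sum_i\chi_t(\hat\ell_i)\sum_{b\in\mathcal B_i}\hat x(b)\,\bar g(f-\hat f-b).$$
Here $\hat x$ is (5) evaluated at the current estimates. The sum over $i$ includes only those $i\notin\{0,J_1\}$ for which segments $1,\dots,\min(i+1,J)$ of that seed have been decided.
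2. For each seed, decide every undecided segment with $\hat\ell_i\ge\theta_t$, in increasing order of $i$.
   - For a timing segment, consider the multiples $\tau$ of $1/\lceil W_i/\gamma\rceil$ within $2/W_{i-1}$ of $\hat\tau$. Replace $\hat\tau$ by the one that maximizes $|\langle\hat Y_t;\hat f,i,e(-b\tau)\rangle|$.
   - For a message segment, choose the $v$ that maximizes $|\langle\hat Y_t;\hat f,i,c_{i,v}(b)e(-b\hat\tau)\rangle|$.

Each seed finally reports $\hat u_0=\lfloor\hat f/F\rfloor$, $\hat\nu=\hat f-\hat u_0F$, its digits, and $\hat\tau$. If there are more than $K$ seeds, any $K$ are kept.

## V. Proof of Theorem 1

### A. Key Parameters and Propositions

We compare the decoder with an ideal one that knows what to cancel. The true level of segment $i\ge1$ of transmission $k$ is
$$\ell_{k,i}=\ln(|h_k|^2E_i/E_*)\in[0,\Lambda+2\ln A].$$
Put $\chi_{k,i,t}=\chi_t(\ell_{k,i})$, except that $\chi_{k,i,t}=0$ if $t=0$ or $i\in\{0,J_1\}$. The ideal residual and its interference power are
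$$Y_t(f)=\sum_lh_l\sum_i(1-\chi_{l,i,t})\sum_{b\in\mathcal B_i}x_l(b)\,\bar g(f-f_l-b)+Z(f),$$
$$I_t=\frac1L\sum_l\sum_i(1-\chi_{l,i,t})^2|h_l|^2E_i.$$
Always $I_t\le A^2P$.

The levels of one transmission are nonnegative and spaced $\Lambda/J$ apart. Those not exceeding $x\ge0$ therefore carry total received energy at most $E_*[(J/\Lambda)(e^x-1)+e^x]$. Segments $0$ and $J_1$ carry $o(B)$. Hence, for any gain magnitudes,
$$1+I_t\le e^{\theta_t+3\eta}+o(1),\qquad1\le t\le T.\tag{7}$$

Call transmission $l$ *aligned* with $f$ if $|f-f_l|\le B$. By (4), an aligned transmission meets a probe only through identical tones. Thus
$$\langle Y_t;f,i,c\rangle=\sum_{l\text{ aligned}}(1-\chi_{l,i,t})\,h_l\,g(f-f_l)\,a_i\,r_l(c)+\xi,\tag{8}$$
where
$$r_l(c)=\frac1{n_ia_i}\sum_{b\in\mathcal B_i}\overline{c(b)}\,x_l(b),$$
and $\xi$ collects the noise and all nonaligned transmissions. The following lemma is proved in Appendix B.

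**Lemma 1.** *For a separated draw and any fixed $t$ and probe,*
$$\mathsf P\{|\xi|>x\}\le C\exp\Big(-\frac{e^{-3\eta}n_ix^2}{1+I_t}\Big)+\text{negligible}.$$
*The same bound holds conditionally on all parameters of one aligned transmission.*

We next list the patterns that the decoder may try. The *pilot hypotheses* are the patterns of Algorithm 1. The *hypotheses* of transmission $k$ are as follows.

- In timing segment $i$, they are the patterns $e(-b\tau)$ with $\tau$ on the grid of Algorithm 2 and $\|\tau-\tau_k\|\le3/W_{i-1}$. Such a hypothesis is *near* if $\|\tau-\tau_k\|\le1/(\gamma W_i)$.
- In message segment $i$, they are the patterns $c_{i,v}(b)e(-b\tau_k)$. Only $v=v_{k,i}$ is *near*.

Each segment has $\tilde O(q)$ hypotheses, of which $\tilde O(1)$ are near.

Let $\bar r_l(c)$ be the mean of $r_l(c)$ over the random draw. For a pilot or timing hypothesis it equals $D_W(\tau-\tau_l)$, where $W$ is the half-width of the window. For a message hypothesis it equals $D_{\bar W}(\tau_k-\tau_l)$ if $v=v_{l,i}$, and zero otherwise.

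A *cell* is an integer $j$ modulo $L$. Let $\mathcal F_j$ be the grid frequencies within $3B$ of $j$, and let $\mathcal K_j$ be the transmissions with positions within $4B$ of $j$. Put
$$G(x)=(1+|x|)^{-2}\mathbf 1\{|x|\le B+1\},\qquad\alpha_{k,i}=|h_k|a_i.$$

**Definition 1.** Cell $j$ is *clean* if the following hold.

- **(C1)** $|\mathcal K_j|\le\ln^2B$, and the delays in $\mathcal K_j$ are pairwise more than $5/W_0$ apart.
- **(C2)** For all $f\in\mathcal F_j$ and $b\in\mathcal B$,
$$\sum_l\sum_{b'\in\mathcal B}G(f+b-f_l-b')\le\ln^{10}B,\qquad|Z(f+b)|\le\ln B,\qquad|Y(f+b)-Y_0(f+b)|\le\delta.$$
- **(C3)** For all $k,l\in\mathcal K_j$, the difference $|r_l(c)-\bar r_l(c)|$ is at most $\delta$ for every pilot hypothesis, and at most $\gamma$ for every hypothesis of $k$. This holds whichever digits $l$ carries.
- **(C4)** For $t=0$, every pilot probe with $f\in\mathcal F_j$ has $|\xi|\le\delta$.
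- **(C5)** Let $k\in\mathcal K_j$, let $f$ be a grid frequency within 1 of $f_k$, and let $i,t\ge1$ satisfy $\theta_t-\eta\le\ell_{k,i}\le\theta_t+2\eta$. Then $|\xi|\le(1-2\eta)\alpha_{k,i}$ for every hypothesis of $k$ in segment $i$, and $|\xi|\le\eta\alpha_{k,i}$ for the near ones.

Let $\mathcal N$ be the set of cells within $3B$ of $\mathcal B-\mathcal B$. It is symmetric, contains 0, and has at most $B^4$ elements. Call $j$ *$t$-clean* if every cell of $j+\mathcal N+\cdots+\mathcal N$, with $t$ copies of $\mathcal N$, is clean.

**Proposition 1.** *There is a separated draw for which, for all gain magnitudes, each cell is unclean with probability at most $B^{-8T-7}$.*

**Proposition 2.** *Suppose $j$ is clean. Every transmission whose position rounds to $j$ has exactly one seed, and every seed whose frequency rounds to $j$ belongs to a transmission. These seeds satisfy*
$$|\hat f-f_k|+|\hat h-h_k|=\tilde O(\sqrt\delta),\qquad\|\hat\tau-\tau_k\|\le1/W_0.$$

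**Proposition 3.** *If $f_k$ rounds to a $t$-clean cell, then all decisions for its seed through stage $t$ are correct. For timing segment $i$, correct means $\|\hat\tau-\tau_k\|\le1/(8W_i)$.*

These propositions give the error bound. For each $j$, let $U_j$ count the transmissions whose positions round into $j+\mathcal N+\cdots+\mathcal N$, with $T$ copies. It is binomial, and $\mathsf EU_j^2\le2B^{8T}$. By Cauchy–Schwarz, the expected number of transmissions outside $T$-clean cells is at most
$$\sum_j\mathsf E\big[U_j\mathbf 1\{j\text{ unclean}\}\big]\le L\sqrt{2B^{8T}B^{-8T-7}}=o(K).$$

Since $\theta_T=-\eta$, every other transmission has all its segments decided by stage $T$. It obtains the correct digits and a delay error of at most $1/(8W_{J_1})\le1/(2R)$. Its $\hat u_0$ and $\hat\nu$ are correct unless $\nu_k$ is within $o(1)$ of $0$ or $F$, which has probability $o(1)$.

False seeds occur only in unclean cells, at most $\ln^2B$ per cell. Their expected number is $o(K)$, so truncating the list loses $o(K)$ transmissions in expectation. Hence $P_e\to0$.

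### B. Proof of Proposition 1

Note first that $|\mathcal K_j|$ is binomial with bounded mean.

For (C3), condition on the positions and delays. Each $r_l(c)$ is an average of $n_i$ independent unit-modulus variables. By Hoeffding's inequality, it deviates from its mean by $x$ with probability at most $4e^{-n_ix^2/4}$. This is negligible, because $n_0\delta^2=\Omega(B^{1/4})$ and $n_i\gamma^2\ge\ln^2B$. There are $|\mathcal K_j|^2B^{O(1)}$ conditions, so (C3) fails with negligible probability, averaged over the draw.

For a given draw, this failure probability is the same for every $j$ and depends on neither the gains nor the digits. By Markov's inequality we may fix a separated draw for which it is at most $1/q$.

In (C1), the count exceeds $\ln^2B$ with negligible probability. Two delays are too close with probability $O(1/W_0)=O(1/q)$.

Condition (C2) concerns $B^{O(1)}$ frequencies. At each one, the first quantity is a sum of independent bounded terms with total mean $O(Km/L)=O(\ln^7B)$, so a Chernoff bound applies. The second is the modulus of a Gaussian variable with bounded variance. The third has mean at most $A(Km/L)\int_{|x|>B}|g|$, which is negligible by (6). Thus (C2) fails with negligible probability.

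Condition (C4) fails with negligible probability by Lemma 1, since $n_0\delta^2=\Omega(B^{1/4})$.

For (C5), condition on the parameters of transmission $k$. We have $n_i\alpha_{k,i}^2=E_*e^{\ell_{k,i}}\ge E_*e^{\theta_t-\eta}$. By (7),
$$\frac{e^{-3\eta}n_i\alpha_{k,i}^2}{1+I_t}\ge e^{-8\eta}\,\frac\Lambda\rho\ln q.$$
Lemma 1 and (3) then give
$$\mathsf P\{|\xi|>(1-2\eta)\alpha_{k,i}\}=O(q^{-1-\eta}),\qquad\mathsf P\{|\xi|>\eta\alpha_{k,i}\}=O(q^{-\eta^2}).$$
Sum the first bound over $\tilde O(q)$ hypotheses and the second over $\tilde O(1)$. Then sum over the $O(TJ/\delta)$ choices of $(f,i,t)$ and over $k\in\mathcal K_j$. The total is at most $B^2q^{-\eta^2}$.

Altogether, a cell is unclean with probability at most $B^3q^{-\eta^2}\le B^{-8T-7}$. ∎

### C. Proof of Proposition 2

Define the *box* of transmission $k$ by $|f-f_k|\le B$ and $\|\tau-\tau_k\|\le1/W_0$. If $\|\tau-\tau_l\|>1/W_0$, then (1) gives $|D_{\bar W}(\tau-\tau_l)|\le\delta$. By (8) and (C1)–(C4), for $f\in\mathcal F_j$,
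$$\Psi(f,\tau)=\begin{cases}h_k\,g(f-f_k)\,D_{\bar W}(\tau-\tau_k)+\tilde O(\delta)&\text{in the box of }k,\\ \tilde O(\delta)&\text{outside all boxes.}\end{cases}$$

The comparison region of a point in a box contains that box. By (C1), it meets no other box. Among the points within distance 2 of $j$ in frequency, the seeds are therefore exactly the maximizers of $|\Psi|$ in the individual boxes, provided these maxima reach $1/2$.

The grid point closest to $(f_k,\tau_k)$ has $|\Psi|\ge|h_k|-\tilde O(\delta)$, so they do reach $1/2$. At the maximizer, both $|g|$ and $|D_{\bar W}|$ are consequently at least $1-\tilde O(\delta)$. By (6), $|\hat f-f_k|=\tilde O(\sqrt\delta)$ and $g(\hat f-f_k)=1+\tilde O(\sqrt\delta)$. By (1), the delay error lies in the main lobe of $D_{\bar W}$, where that kernel is positive. Hence $\hat h=h_k+\tilde O(\sqrt\delta)$.

Finally, the seeds within distance 2 of $j$ belong to distinct members of $\mathcal K_j$. By (C1), none of those in the statement is discarded. ∎

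### D. Proof of Proposition 3

We use induction on $t$, the case $t=0$ being vacuous. Let $f_k$ round to the $t$-clean cell $j$, and let $f$ be the frequency of its seed.

*Step 1: the residual is nearly ideal.* Fix a tone $b$. A seed or transmission enters $\hat Y_t(f+b)-Y(f+b)$ or $Y_t(f+b)$ only if its frequency is within $B$ of $f+b-b'$ for some tone $b'$. These frequencies, and all frequencies within 1 of them, round into $j+\mathcal N$. Those cells are $(t-1)$-clean. By Proposition 2 and the induction hypothesis, the relevant seeds and transmissions are paired, and their earlier decisions are correct.

Consider one pair, with transmission $l$, and a segment $i\notin\{0,J_1\}$. If $\chi_t(\hat\ell_i)>0$, then $\hat\ell_i>\theta_{t-1}+\eta$. This forces $t\ge2$, and both segment $i$ and its successor, if any, were decided earlier. The segment is therefore subtracted with the correct signs. Its tones $b'$ satisfy $|b'|\,\|\hat\tau-\tau_l\|\le1/(\delta q)$.

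In every case the estimated weight, gain and frequency are accurate to $\tilde O(\sqrt\delta)$. By (6), each tone $b'$ thus contributes a cancellation error of at most $\tilde O(\sqrt\delta)\,G(f+b-f_l-b')$. Condition (C2) gives
$$|\hat Y_t(f+b)-Y_t(f+b)|=\tilde O(\sqrt\delta),\qquad|Y_t(f+b)|=\tilde O(1).\tag{9}$$
This bound is deterministic, so the dependence between the estimates and the interference causes no difficulty.

*Step 2: the decisions are correct.* Consider the segments decided at stage $t$, in order, and write $\alpha=\alpha_{k,i}$. Since $\theta_t\le\hat\ell_i<\theta_t+\eta$, condition (C5) applies and $\chi_{k,i,t}=0$.

In a timing segment, the current delay error is at most $1/W_{i-1}$. Every tested pattern is then a hypothesis of $k$, and the grid point closest to $\tau_k$ is tested. In a message segment, every tested pattern differs from a hypothesis by $O(1/(\delta q))$ in each entry. By (9), each computed probe is within $\tilde O(\sqrt\delta)=o(\alpha)$ of the corresponding ideal probe (8).

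For any other aligned transmission $l$, (C1) and (1) give $|\bar r_l(c)|\le\gamma$. By (C3), these transmissions contribute $O(\gamma\alpha\ln^2B)=o(\alpha)$ in total. The computed probe therefore equals
$$h_ka_i\,\bar r_k(c)+\xi+o(\alpha).$$
By (1) and (C5), its modulus satisfies the following bounds.

- It is at least $(1-\eta-o(1))\alpha$ for the true digit, or for the grid point closest to $\tau_k$.
- It is at most $(1-2\eta+o(1))\alpha$ for a hypothesis that is not near.
- It is at most $(0.91+\eta+o(1))\alpha$ for a near delay with $\|\tau-\tau_k\|>1/(8W_i)$.

Since $\eta\le1/25$, the maximizer is correct. ∎

### E. Complexity

Zero-padded FFTs give $Y$ and $g$ on the grid in $O(\delta^{-1}L\ln L)$ operations. Algorithm 1 examines $LB^{O(1)}$ points at a cost of $B^{O(1)}$ each. It keeps at most $L\ln^2B$ seeds. In each of the $T$ stages, a seed changes $B^{O(1)}$ values of the residual and evaluates $B^{O(1)}$ probes. The total is $B^{O(1)}L\ln L$. This completes the proof of Theorem 1.

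## VI. Proofs of Theorems 2 and 3 (the Converses)

### A. Proof of Theorem 2

Let $\Theta_k=(u_k,\tau_k,\nu_k)$, and let $\epsilon_k$ be the probability that transmission $k$ is not recovered. Any list of $K$ triples covers a set of values of $\Theta_k$ with prior probability at most $K/(NFR)=e^{-B}$. Apply data processing to the recovery event, under the joint law of $(\Theta_k,y)$ and under the product law. This gives
$$I(\Theta_k;y)\ge(1-\epsilon_k)B-\ln2.$$

The uniform phases and delays give $\mathsf E|y_p|^2\le1+P$. Since the $\Theta_k$ are independent,
$$\sum_kI(\Theta_k;y)\le I(\Theta_1,\dots,\Theta_K;y)\le L\ln(1+P).$$
Combining the two displays proves the theorem. ∎

### B. Proof of Theorem 3

Here $B=\ln(NF/K)$. Reveal all transmissions but the first to the receiver. It is left with $y=x_\vartheta+z$, where $x_\vartheta$ is the signal of $u_1$ and $\vartheta$ collects its delay, offset and phase.

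The tones of a waveform are distinct modulo $L$, so $\|x_\vartheta\|_2^2\le E\le B$. For any $\phi\in\mathbb C^L$, averaging over the delay removes the cross terms between tones. Parseval's identity then gives
$$\mathsf E_\vartheta|\langle x_\vartheta,\phi\rangle|^2=\sum_b\frac{|X_{u_1}(b)|^2}F\int_0^F\Big|\sum_p\bar\phi_p\,e\big((b+\nu)p/L\big)\Big|^2d\nu\le\frac{E\|\phi\|_2^2}F.\tag{10}$$

Let $\mathcal L_\vartheta=\exp(2\operatorname{Re}\langle y,x_\vartheta\rangle-\|x_\vartheta\|_2^2)$ be the likelihood ratio against pure noise. Let $\bar{\mathcal L}=\mathsf E_{\vartheta'}\mathcal L_{\vartheta'}$, with the message $u_1$ held fixed. Under pure noise, $u_1$ is listed with probability at most $K/N$. A change of measure gives, for any $\Gamma$,
$$\mathsf P\{u_1\text{ is listed}\}\le\Gamma K/N+\mathsf P\{\bar{\mathcal L}>\Gamma\}.\tag{11}$$

Condition on $u_1$ and $\vartheta$, and split $\bar{\mathcal L}$ into two parts.

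If $|\langle x_{\vartheta'},x_\vartheta\rangle|\le1$, then $\mathsf E_z\mathcal L_{\vartheta'}\le e^2$. By Markov's inequality, these $\vartheta'$ contribute at most $\sqrt{N/K}$ with probability $1-o(1)$.

By (10), the other $\vartheta'$ have prior mass at most $B^2/F$. Since $\mathsf E_z[\mathcal L_{\vartheta'}/\mathcal L_\vartheta]=1$, they contribute at most $e^{\epsilon B/4}(B^2/F)\mathcal L_\vartheta$ with probability $1-o(1)$. The variable $\ln\mathcal L_\vartheta$ has mean at most $E$ and variance at most $2E$. It is thus below $E+\epsilon B/4$ with probability $1-o(1)$. The second part is then at most $(N/K)B^2e^{-\epsilon B/2}$.

Let $\Gamma$ be the sum of the two bounds. Then $\Gamma=o(N/K)$, and (11) tends to zero. ∎

## VII. Numerical Examples

The table evaluates the threshold $KB=L\ln(1+P)$ for $N=2^{38}$ and $K=100$, the largest case considered in [1], with $P=10$. The entries are values of the first-order formula. No decoder was simulated.

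| Task | $F$ | $R$ | Threshold $L$ |
|---|---|---|---|
| Messages, with arbitrary delays | $1$ | $1$ | 906 |
| Messages and carrier offsets | $L$ | $1$ | 1202 |
| Messages, carrier offsets and delays | $L$ | $L$ | 1517 |

At this size, acquiring every offset and delay from scratch lengthens the frame by about two thirds.

## VIII. Conclusion

The cost of massive access without synchronization is the information in the messages and offsets, conveyed at the Gaussian sum capacity. A multi-scale sparse OFDMA waveform attains this cost with near-linear decoding, for real-valued offsets and unknown gains. The same construction estimates delay–Doppler channels with the optimal number of paths.

Three questions remain open. The first is whether the term $\ln F$ is unavoidable at every spectral efficiency when only the messages are wanted; Theorem 3 settles this only in the limit of low spectral efficiency. The second is the threshold for recovering every device. The third is whether the polynomial factor in the complexity can be made small enough for practice.

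## Appendix A: Properties of the Window

Let $\hat\psi$ be the Fourier transform of $\psi$. By Poisson summation, $g(x)$ equals $\sum_j\hat\psi(x+jL)$, up to a normalizing factor that tends to 1. Since $\psi$ is smooth and compactly supported, $g$ and $g'$ decay faster than any power, uniformly in $L$. The same argument applies to the noise covariance
$$\mathsf E\,Z(f)\overline{Z(f')}=L^{-1}\sum_p\psi_p^2\,e\big(-(f-f')p/L\big).$$
Parseval's identity gives $\int_0^L|g|^2=L^{-1}\sum_p\psi_p^2\le e^\eta$ for large $L$.

For $|x|\le1/2$,
$$1-|g(x)|^2=L^{-2}\sum_{p,p'}\psi_p\psi_{p'}\big[1-\cos(2\pi x(p-p')/L)\big]=\Omega(x^2).$$
For $1/2\le|x|\le L/2$, the function $g$ converges uniformly to $\hat\psi$, and $\sup_{|x|\ge1/2}|\hat\psi(x)|<1$. This proves (6).

## Appendix B: Proof of Lemma 1

Write $\xi=\xi_Z+\sum_lh_l\beta_l$, where $\xi_Z$ is the noise term and $\beta_l=0$ for aligned $l$. Distinct tones are more than $2B$ apart. By Appendix A, $\xi_Z$ is therefore Gaussian with variance at most $(e^\eta+o(1))/n_i$.

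For a nonaligned $l$, condition (4) allows at most one pair $(b,b')\in\mathcal B_i\times\mathcal B$ with $|f+b-f_l-b'|\le B$. Hence $|h_l\beta_l|^2$ depends only on $f_l$ and is at most $A^2/n_i^2$. Averaging over the uniform positions gives
$$\sum_l\mathsf E|h_l\beta_l|^2\le\frac{I_t}{n_i}\int_0^L|g|^2\le\frac{e^\eta I_t}{n_i}.$$
By Bernstein's inequality, the sum exceeds this bound by $\eta/(2n_i)$ with probability $e^{-\Omega(n_i)}$, which is negligible. Outside that event,
$$\sigma^2:=\mathsf E|\xi_Z|^2+\sum_l|h_l\beta_l|^2\le e^{2\eta}(1+I_t)/n_i.$$

Now condition on everything except the noise and the phases of the nonaligned gains. If $\varphi$ is uniform, then $\mathsf E\exp(2\operatorname{Re}(we^{\iota\varphi}))\le e^{|w|^2}$. Hence
$$\mathsf E\exp\big(2\operatorname{Re}(\bar w\xi)\big)\le e^{|w|^2\sigma^2}\qquad\text{for all }w\in\mathbb C.$$
The projection of $\xi$ on any fixed direction thus exceeds $x$ with probability at most $e^{-x^2/\sigma^2}$. A union bound over $C$ equally spaced directions, with $\cos^2(\pi/C)\ge e^{-\eta}$, gives the stated inequality.

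An aligned transmission does not enter $\xi$ and is independent of the others. Conditioning on it changes nothing in this argument. ∎

## References

[1] X. Chen, L. Liu, D. Guo, and G. W. Wornell, "Asynchronous massive access and neighbor discovery using OFDMA," arXiv:1706.09387.

[2] X. Chen, T.-Y. Chen, and D. Guo, "Capacity of Gaussian many-access channels," *IEEE Trans. Inf. Theory*, 2017.

[3] Y. Polyanskiy, "A perspective on massive random-access," *Proc. IEEE ISIT*, 2017.

[4] O. Ordentlich and Y. Polyanskiy, "Low complexity schemes for the random access Gaussian channel," *Proc. IEEE ISIT*, 2017.

[5] A. Fengler, P. Jung, and G. Caire, "SPARCs for unsourced random access," *IEEE Trans. Inf. Theory*, 2021.

[6] L. Applebaum, W. U. Bajwa, M. F. Duarte, and R. Calderbank, "Asynchronous code-division random access using convex optimization," *Physical Communication*, 2012.

[7] V. K. Amalladinne, K. R. Narayanan, J.-F. Chamberland, and D. Guo, "Asynchronous neighbor discovery using coupled compressive sensing," *Proc. IEEE ICASSP*, 2019.

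[8] A. Karami and D. Trukhachev, "An approach to asynchronous unsourced random access," arXiv:2609.00236.

[9] A. Fish, S. Gurevich, R. Hadani, A. M. Sayeed, and O. Schwartz, "Delay-Doppler channel estimation in almost linear complexity," *IEEE Trans. Inf. Theory*, 2013.

[10] A. Fish and S. Gurevich, "Almost linear complexity methods for delay-Doppler channel estimation," preprint, 2013.

[11] G. E. Pfander and H. Rauhut, "Sparsity in time-frequency representations," *J. Fourier Anal. Appl.*, 2010.

[12] R. Heckel, V. I. Morgenshtern, and M. Soltanolkotabi, "Super-resolution radar," *Information and Inference*, 2016.

[13] B. Rimoldi and R. Urbanke, "A rate-splitting approach to the Gaussian multiple-access channel," *IEEE Trans. Inf. Theory*, 1996.

[14] A. Joseph and A. R. Barron, "Fast sparse superposition codes have near exponential error probability for $R<C$," *IEEE Trans. Inf. Theory*, 2014.

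[15] A. K. Fletcher, S. Rangan, and V. K. Goyal, "On–off random access channels: A compressed sensing framework," arXiv:0903.1022.

[16] H. Hassanieh, P. Indyk, D. Katabi, and E. Price, "Nearly optimal sparse Fourier transform," *Proc. ACM STOC*, 2012.

[17] F. R. K. Chung, J. A. Salehi, and V. K. Wei, "Optical orthogonal codes: Design, analysis and applications," *IEEE Trans. Inf. Theory*, 1989.

[18] V. Chandar, A. Tchamkerten, and D. Tse, "Asynchronous capacity per unit cost," *IEEE Trans. Inf. Theory*, 2013.
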